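\documentclass[aps,reprint,pra]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\kb}{k_{\mathrm B}}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\lam}{\bm\lambda}

\begin{document}
\title{Sharp Dissipation Bounds for Arbitrary Nonstationary Thermodynamic Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a friction metric evolves by an overall scale factor, the minimum dissipation obeys a harmonic-mean law. Here we treat metrics that evolve differently at different points and in different directions. We bound the minimum dissipation from above and below using two numbers: a distance built from the time-integrated mobility, and the largest relative gradient of its Hubble rate. The bounds hold in any dimension and at any modulation strength, and neither can be improved. The harmonic-mean law holds for all endpoints and durations if and only if the Hubble gradient vanishes, in which case we give the optimal protocol. For fully controlled overdamped particles, the bounds extend to arbitrary driving speed. Solvable examples show that steering can outperform every retiming of the conventional path, and that the harmonic-mean law can fail by an unbounded factor.
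\end{abstract}
\maketitle

\emph{Introduction.---}The work lost in a slow transformation is controlled by a distance. A friction metric on the space of controls assigns a length to each path, and the least excess work is the squared geodesic distance divided by the duration~\cite{SalamonBerry,Crooks,SivakCrooks}. For overdamped particles under full control, optimal transport gives a formula of the same form at any speed~\cite{Aurell2011,Aurell2012,Zhong}. Both results refer to a medium whose friction does not change during the process.

Chen and Ma recently developed thermodynamic geometry for a medium that does change~\cite{ChenMa}. They derived the geodesic equation of a time-dependent friction metric (see also Ref.~\cite{Gracia}) and a Hubble relation for a single relaxing observable. For a conformally separable metric $g_{ij}=a^2(t)h_{ij}(\lam)$, they found the harmonic-mean law
\begin{equation}
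\W^{\min}=\frac{\ell_h^2}{\int_0^\tau a^{-2}(t)\,dt},
\label{eq:CM}
\end{equation}
where $\ell_h$ is the distance between the endpoints in the metric $h$. For nonseparable metrics they evaluated the minimum to first order in a weak modulation. Exact transport costs are also known for spatially uniform mobilities, either scalar~\cite{Dechant} or tensorial~\cite{CGP}, and heat and work have been identified on evolving curved spaces~\cite{Nagase}. In Hamilton--Jacobi theory, convex Hamiltonians with vanishing Poisson bracket are known to have commuting least-action semigroups~\cite{Barles,Zavidovique,Davini}. These results do not evaluate the cost in a strongly and nonuniformly modulated medium, such as one crossed by a wave or a melting front.

What replaces Eq.~(\ref{eq:CM}) in such a medium? In this Letter, we answer this question with the two-sided bound~(\ref{eq:main}), which requires neither separability nor weak modulation and is the best possible bound in terms of its two parameters. We then characterize the geometries for which the harmonic-mean law is always exact, and derive consequences for periodic backgrounds, relaxation, and fast driving.

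\emph{Accumulated metric and its Hubble relation.---}Let the controls $\lam$ range over a connected manifold. A prescribed background produces a positive-definite friction metric $g_{ij}(\lam,t)$, smooth except for finitely many jumps in time. At a jump, all statements refer to both one-sided limits. In the slow-driving regime the excess work is~\cite{SivakCrooks,ChenMa}
\begin{equation}
\W=\int_0^\tau P_{\rm ex}\,dt,\qquad
P_{\rm ex}=g_{ij}(\lam,t)\dot\lambda^i\dot\lambda^j .
\label{eq:action}
\end{equation}
We write $\W^{\min}$ for its infimum over piecewise $C^1$ protocols from $\lam_0$ to $\lam_f$.

Define the mobility, its time integral, and the \textit{accumulated metric} by
\begin{equation}
m=g^{-1},\quad I(\lam,t)=\int_0^t m(\lam,t')\,dt',\quad \gamma_t=I^{-1},
\label{eq:acc}
\end{equation}
where the integral is taken at fixed $\lam$. We assume that $\gamma_\tau$ is complete. Since $\gamma_t\geq\gamma_\tau$, every $\gamma_t$ is then complete and shortest geodesics exist~\cite{doCarmo}. Let $D_t(\lam)$ be the $\gamma_t$-distance from $\lam_0$ to $\lam$, and set $D=D_\tau(\lam_f)$. Computing $D$ is an ordinary stationary problem. For a separable metric $D^2$ is the right-hand side of Eq.~(\ref{eq:CM}), so the general form of the harmonic-mean law would be $\W^{\min}=D^2$.

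The accumulated geometry always contracts. Consider a $\gamma_t$-geodesic with arc length $s$, unit tangent $u$, and unit covector $n=\gamma_tu$. Because $\partial_t\gamma_t=-\gamma_tm\gamma_t$, the local Hubble rate along it is
\begin{equation}
H(s)=\tfrac12\partial_t\gamma_t(u,u)=-\tfrac12m(n,n)<0 .
\label{eq:H}
\end{equation}
Along any protocol, the distance $d(t)=D_t[\lam(t)]$ obeys
\begin{equation}
\dot d=\int_0^dH(s)\,ds+n(d)\cdot\dot\lam
\label{eq:hubble}
\end{equation}
at almost every time with $d>0$ (\emph{Appendix A}). The integral follows a shortest geodesic from $\lam_0$ to $\lam(t)$. Equation~(\ref{eq:hubble}) is a multidimensional Hubble relation of the kind introduced in Ref.~\cite{ChenMa}, applied to $\gamma_t$ instead of $g$.

The contraction term samples the mobility along the whole geodesic, whereas the power depends on the mobility at its tip. Their mismatch is measured by the \textit{Hubble gradient}
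\begin{equation}
\K=\partial_s\ln|H|=\frac{\{m,I\}}{2m\sqrt I}.
\label{eq:K}
\end{equation}
In the last expression $m$ and $I$ stand for the functions $m^{ij}p_ip_j$ and $I^{ij}p_ip_j$, evaluated at $p=n$, and $\{A,B\}=\partial_{\lam}A\cdot\partial_pB-\partial_pA\cdot\partial_{\lam}B$. The equality holds because $I/2$ generates the geodesic flow. Thus $\K$ is found by integration and differentiation alone. For one control $x$, traversed in the positive direction, $\K=\sqrt I\,\partial_x\ln(m/I)$ in terms of the scalar coefficients.

\emph{Sharp bounds on minimum dissipation.---}Fix any $R>D$. Let $\kappa$ be a number such that, for all $0<t\leq\tau$, $|\K|\leq\kappa$ along every shortest $\gamma_t$-geodesic from $\lam_0$ of length below $R$. A finite $\kappa$ always exists (\emph{Appendix A}). Our main result is
\begin{equation}
\begin{gathered}
F_{-\kappa}(D)\leq\W^{\min}\leq F_\kappa(D),\\
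F_\kappa(D)=\frac{2}{\kappa^2}\left(e^{\kappa D}-1-\kappa D\right),
\end{gathered}
\label{eq:main}
\end{equation}
with $F_0(D)=D^2$. The lower bound uses only $\K\leq\kappa$, and the upper bound only $\K\geq-\kappa$. Both refer to the global minimum, however many solutions the geodesic equation has. A separable metric has $\K=0$, and Eq.~(\ref{eq:main}) then reduces to Eq.~(\ref{eq:CM}).

The proof follows the standard Hamilton--Jacobi strategy of comparing the action with a trial function, here a function of $D_t$. For the lower bound, put $f=\int_0^de^{-\kappa s}ds$, so that $F_{-\kappa}'(d)=2f$. The condition $\K\leq\kappa$ gives $|H(s)|\geq|H(d)|e^{-\kappa(d-s)}$, and hence $\int_0^d|H|\,ds\geq f|H(d)|$. With $n=n(d)$, Eqs.~(\ref{eq:H}) and (\ref{eq:hubble}) yield
\begin{align}
\frac{d}{dt}F_{-\kappa}[d(t)]&\leq2f\,n\cdot\dot\lam-f^2m(n,n)\nonumber\\
&=P_{\rm ex}-\|\dot\lam-fmn\|_g^2\leq P_{\rm ex}.
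\label{eq:square}
\end{align}
Since $d(t)\to0$ as $t\to0$, integrating up to the first time at which $d=D$ proves the lower bound. For the upper bound, the estimate on $H$ is reversed and a protocol is constructed that makes the square vanish (\emph{Appendix B}).

Both bounds are optimal. For every $\kappa>0$ and $D>0$ there are admissible metrics whose minimum work comes arbitrarily close to $F_{-\kappa}(D)$, and others for which it comes arbitrarily close to $F_\kappa(D)$ (\emph{Appendix C}). The accuracy of the harmonic-mean law is therefore governed by the dimensionless product $\kappa D$. When it is small,
\begin{equation}
\left|\W^{\min}/D^2-1\right|\leq\kappa D/3+O(\kappa^2D^2).
\end{equation}
When it is large, $\W^{\min}/D^2$ can be as small as about $2/(\kappa D)$ or exponentially large. No positive lower bound or finite upper bound in terms of $D$ alone is possible.

\emph{Exactly solvable geometries.---}The identity $\W^{\min}=D^2$ holds for all pairs of endpoints and all final times in $(0,\tau]$ if and only if
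\begin{equation}
\{m,I\}=0\quad\text{for all }t
\label{eq:killing}
\end{equation}
(\emph{Appendix D}). Equivalently, the mobility is a Killing tensor of the accumulated metric. The Hubble rate must be constant along each geodesic, but it may differ between geodesics. Under this condition an optimal protocol and its power are
\begin{equation}
\begin{aligned}
\lam_*(t)&=\exp^{\gamma_t}_{\lam_0}\!\left[I(\lam_0,t)\,p_0\right],\\
P_{\rm ex}(t)&=m^{ij}(\lam_0,t)\,p_{0i}p_{0j}.
\end{aligned}
\label{eq:protocol}
\end{equation}
Here $\exp^{\gamma_t}$ is the exponential map, and $p_0$ is the initial momentum of a shortest $\gamma_\tau$-geodesic that reaches $\lam_f$ in unit parameter time. The second line generalizes the rule $a^2P_{\rm ex}=\text{const}$ of Ref.~\cite{ChenMa}.

Equation~(\ref{eq:killing}) is the Poisson-bracket version of the classical condition that a generator commute with its own integral, under which the Magnus series stops at its first term~\cite{Magnus}. The criterion is also a close relative of the commutation theorems of Refs.~\cite{Barles,Zavidovique,Davini}. Equation~(\ref{eq:main}) supplies the sharp estimate when commutation fails.

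With one control, Eq.~(\ref{eq:killing}) says that $\partial_t\ln I$ is uniform, which is separability. With several controls it is less restrictive. It holds whenever $m=\sum_ac_a(t)m_a(\lam)$ with $\{m_a,m_b\}=0$. One example is a set of uncoupled controls with independent scale factors. A curved example is the sphere with
$m=c_1(t)(p_\theta^2+p_\phi^2/\sin^2\theta)+c_2(t)p_\phi^2$,
for arbitrary positive $c_1$ and $c_2$.

\emph{Periodic backgrounds and relaxation.---}Suppose that $g$ has period $T$, that $\tau=NT$, and that $|\K|\leq\kappa$ everywhere during the first period. Let $D_1$ be the $\gamma_T$-distance between the endpoints, so that $D^2=D_1^2/N$. Then
\begin{equation}
NF_{-\kappa}(D_1/N)\leq\W^{\min}\leq NF_\kappa(D_1/N).
\label{eq:periodic}
\end{equation}
Indeed, a protocol whose displacement in cycle $j$ has $\gamma_T$-distance $d_j$ costs at least $\sum_jF_{-\kappa}(d_j)$. Since $\sum_jd_j\geq D_1$ and $F_{-\kappa}$ is increasing and convex, the lower bound follows. For the upper bound, cut a shortest geodesic into $N$ equal pieces and apply Eq.~(\ref{eq:main}) to each.

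Convergence to an averaged problem is familiar in optimal control~\cite{Chaplais}. Equation~(\ref{eq:periodic}) gives an explicit error at every $N$, of relative size at most $\kappa D_1/(3N)+O(N^{-2})$. As an example, take the traveling wave $m=m_0[1+\varepsilon\cos(Qx-2\pi t/T)]$ with $0<\varepsilon<1$. Both $|\partial_x\ln m|$ and $|\partial_x\ln I|$ are at most $\varepsilon Q/\sqrt{1-\varepsilon^2}$, and $I\leq m_0T$ in the first period. For a displacement $L$ one may therefore take $\kappa D_1=2\varepsilon QL/\sqrt{1-\varepsilon^2}$.

The lower bound also limits spontaneous relaxation. Let observables $\bm y$ follow the gradient flow $\dot{\bm y}=-m\,\partial_{\bm y}\mathcal F$ in a fixed free-energy landscape, and let $\Delta\mathcal F=\mathcal F(\bm y_0)-\inf\mathcal F$. The free energy released is the action~(\ref{eq:action}), so $F_{-\kappa}(D_t[\bm y(t)])\leq\Delta\mathcal F$. The inequality $e^{-z}\geq(2-z)/(2+z)$ for $z\geq0$ gives $F_{-\kappa}(d)\geq d^2/(1+\kappa d/2)$, and thus
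\begin{equation}
D_t[\bm y(t)]\leq\sqrt{\Delta\mathcal F}+\tfrac12\kappa\,\Delta\mathcal F .
\label{eq:horizon}
\end{equation}
If the same $\kappa$ holds at all times, a target whose limiting distance $\lim_{t\to\infty}D_t$ exceeds the right-hand side is never reached. This makes quantitative, in any dimension, the remark of Ref.~\cite{ChenMa} that rapid growth of friction can prevent arrival. The background may respond to $\bm y$, provided $I$ and $\kappa$ are computed from the history that actually occurs.

\emph{Beyond slow driving.---}Consider overdamped particles with configuration $q$ in a periodic box, at bath temperature $T_b$, with a smooth positive-definite mobility tensor $\mu(q,t)$. In a potential $V(q,t)$ the density obeys $\partial_t\rho=-\nabla\cdot(\rho v)$, where $v=-\mu\nabla(V+\kb T_b\ln\rho)$. At any speed, the entropy production $\Sigma$ satisfies~\cite{Aurell2012}
\begin{equation}
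T_b\Sigma=\int_0^\tau dt\int dq\,\rho\;v\cdot\mu^{-1}v .
\label{eq:EP}
\end{equation}
Apply Eqs.~(\ref{eq:acc}) and (\ref{eq:K}) to $m=\mu$ on configuration space. Let $D(q,q')$ be the $\gamma_\tau$-distance and $\kappa=\sup|\K|$. For smooth positive densities $\rho_0$ and $\rho_f$, define
\begin{equation}
\mathcal T_\kappa=\min_\pi\int F_\kappa[D(q,q')]\,d\pi(q,q'),
\end{equation}
where $\pi$ runs over joint distributions with these marginals. The infimum over smooth potentials that carry $\rho_0$ to $\rho_f$ then satisfies (\emph{Appendix E})
\begin{equation}
\mathcal T_{-\kappa}\leq\inf_VT_b\Sigma\leq\mathcal T_\kappa .
\label{eq:fast}
\end{equation}
Neither the driving nor the background has to be slow. Under condition~(\ref{eq:killing}), both bounds equal the squared Wasserstein distance of $\gamma_\tau$. This extends the exact costs of Refs.~\cite{Dechant,CGP} to a class of position-dependent, nonseparable mobilities.

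\emph{Application I: Rotating anisotropic friction.---}Consider a particle in a planar harmonic trap of fixed stiffness $k$. The friction tensor has principal values $\Gamma_\parallel$ and $\Gamma_\perp$, and its axis makes an angle $\pi t/\tau$ with the $x$ direction. The task is to move the mean position $\bar q$ a distance $L$ along $x$. The covariance stays at its equilibrium value, so the dissipation is exactly $\int\dot{\bar q}\cdot\mu^{-1}\dot{\bar q}\,dt$.

This metric is nonseparable but spatially uniform. Hence $\K=0$, and Eq.~(\ref{eq:protocol}) reduces to the Gramian formula of linear control~\cite{CGP}. With $\bar\mu=(\Gamma_\parallel^{-1}+\Gamma_\perp^{-1})/2$, the tensor $I(\tau)$ is $\bar\mu\tau$ times the identity, and $p_0=(L/\bar\mu\tau,0)$. The optimal path is the trochoid
\begin{equation}
\bar q_*(t)=\frac{L}{2\pi}\big(\varphi+r\sin\varphi,\;r(1-\cos\varphi)\big),
\end{equation}
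where $\varphi=2\pi t/\tau$ and $r=(\Gamma_\perp-\Gamma_\parallel)/(\Gamma_\perp+\Gamma_\parallel)$. It is realized at any speed by placing the trap center at $\bar q_*+p_0/k$, with the usual initial and final jumps~\cite{Schmiedl}.

The straight segment is a geodesic of every instantaneous metric, and the friction along it is $\Gamma_\parallel\cos^2(\pi t/\tau)+\Gamma_\perp\sin^2(\pi t/\tau)$. Uniform motion on the segment, its optimal retiming by Eq.~(\ref{eq:CM}), and the trochoid give, respectively,
\begin{equation}
\frac{\tau\W}{L^2}=\frac{\Gamma_\parallel+\Gamma_\perp}{2},\quad
\sqrt{\Gamma_\parallel\Gamma_\perp},\quad
\frac{2\Gamma_\parallel\Gamma_\perp}{\Gamma_\parallel+\Gamma_\perp}.
\end{equation}
These are the arithmetic, geometric, and harmonic means. For a friction ratio of nine they stand as $5:3:1.8$. The advantage of steering over retiming grows without bound with the anisotropy.

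\emph{Application II: Transport behind a melting front.---}Let a front advance at speed $c$ into a frozen half-line $x\geq0$, leaving the mobility
\begin{equation}
m(x,t)=b\max(ct-x,0),\qquad b>0.
\label{eq:front}
\end{equation}
We seek the cheapest motion from $0$ to $x_f=\eta c\tau$, with $0<\eta<1$. Because the mobility vanishes at the front, Eq.~(\ref{eq:action}) is best read here as the cost of one streamline in Eq.~(\ref{eq:EP}). Behind the front $I=b(ct-x)^2/(2c)$, so the Hubble gradient is constant:
\begin{equation}
\K=\kappa=\sqrt{b/2c},\qquad \kappa D=-\ln(1-\eta).
\end{equation}
Uniform acceleration, $x_*(t)=x_f(t/\tau)^2$, costs
\begin{align}
\W&=\frac{2\eta^2}{\kappa^2}\int_0^1\frac{z\,dz}{1-\eta z}\nonumber\\
&=\frac{2}{\kappa^2}\left[-\eta-\ln(1-\eta)\right]=F_{-\kappa}(D),
\label{eq:frontwork}
\end{align}
and is globally optimal (\emph{Appendix C}). The front thus attains the lower bound for every target. As the target approaches the final position of the front, $\W^{\min}$ grows as $|\ln(1-\eta)|$, while $D^2$ grows as its square. The harmonic-mean law then overestimates the cost by an unbounded factor.

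\emph{Concluding remarks.---}The accumulated metric and its Hubble gradient confine the minimum dissipation of an arbitrary evolving geometry to an optimal interval. A vanishing gradient characterizes the geometries that obey the harmonic-mean law, among which the separable ones are a special case. The same bounds control periodic modulation, limit relaxation, and survive at finite speed for fully controlled Brownian systems.

Our control results take the background as prescribed and do not count the cost of sustaining it. For a restricted set of controls they also inherit the slow-driving assumption of Eq.~(\ref{eq:action}). The lower bound applies to whichever background history occurs, but a matching construction for backgrounds that respond to the protocol remains open.

\onecolumngrid
\begin{center}{\Large\bfseries End Matter}\end{center}
\twocolumngrid

\emph{Appendix A: Variation of the accumulated distance.---}Let $B$ be the closed $\gamma_\tau$-ball of radius $R$ about $\lam_0$. It is compact by completeness. Since $\gamma_t\geq\gamma_\tau$, it contains every $\gamma_t$-geodesic from $\lam_0$ of length at most $R$.

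We first check that $\kappa$ is finite. The expression~(\ref{eq:K}) is homogeneous of degree zero in $p$, so it is bounded on $B$ for $t$ away from zero. As $t\to0$, we have $I=tm+O(t^2)$, and likewise for the spatial derivatives. Hence $\{m,I\}=O(t^2)|p|^3$ and $\K=O(t^{3/2})$.

Now fix $t>0$ and a point $y$. Let $c(\sigma)$, $0\leq\sigma\leq1$, be a shortest $\gamma_t$-geodesic from $\lam_0$ to $y$, of length $d$. For a tangent vector $v$ at $y$, let $v(\sigma)$ be its parallel transport along $c$, and set
\[
c_\epsilon(\sigma)=\exp^{\gamma_t}_{c(\sigma)}[\epsilon\sigma v(\sigma)],\qquad y_\epsilon=c_\epsilon(1).
\]
The squared distance $D^2_{t+\epsilon}(y_\epsilon)$ is at most the energy $\int_0^1\gamma_{t+\epsilon}(c_\epsilon',c_\epsilon')\,d\sigma$. In the first variation of this energy, the displacement of the curve contributes only a boundary term, because $c$ is a geodesic. The change of the metric contributes through Eq.~(\ref{eq:H}). Therefore
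\begin{align}
D^2_{t+\epsilon}(y_\epsilon)\leq{}&d^2+2\epsilon d\left[n(d)\cdot v+\int_0^dH\,ds\right]\nonumber\\
&+O(\epsilon^2).
\label{eq:variation}
\end{align}
This holds for either sign of $\epsilon$, as long as no jump is crossed. For $d=0$ the linear term is absent. The energy is a smooth function of $t$, $c'(0)$, $v$, and $\epsilon$, so the remainder is uniform for $t\geq t_0>0$, $d\leq R$, and bounded $v$. The shortest geodesic need not be unique.

Along a protocol, $d(t)$ is locally Lipschitz on $(0,\tau]$, because $D_t$ is Lipschitz in position and $\gamma_t$ is locally Lipschitz in time. At almost every time, both $d$ and $\lam$ are differentiable. With $v=\dot\lam$, the points $y_\epsilon$ and $\lam(t+\epsilon)$ then differ by $o(\epsilon)$. If $d>0$, the two signs of $\epsilon$ in Eq.~(\ref{eq:variation}) give Eq.~(\ref{eq:hubble}). If $d=0$, then $\dot d=0$, and $dF_{-\kappa}/dt\leq P_{\rm ex}$ holds trivially. Finally, near $t=0$ the displacement is $O(t)$ and $\gamma_t=O(1/t)$, so $d(t)=O(\sqrt t)$. This justifies the integration of Eq.~(\ref{eq:square}).

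\emph{Appendix B: Construction for the upper bound.---}Assume $\K\geq-\kappa$. Put $U(y,t)=F_\kappa[D_t(y)]$ and $f=\int_0^de^{\kappa s}ds$. Now $|H(s)|\leq|H(d)|e^{\kappa(d-s)}$, so
\begin{equation}
2\int_0^d|H|\,ds\leq f\,m(n,n),\qquad n=n(d).
\label{eq:reverse}
\end{equation}
At a point with $d<R$, choose any shortest geodesic and take $v=fmn$, with $v=0$ if $d=0$. Then $f\,n\cdot v=f^2m(n,n)=g(v,v)$.

The function $w\mapsto F_\kappa(\sqrt w)$ is increasing. Its derivative equals $f/d$ at $w=d^2$ and is H\"older continuous with exponent $1/2$ on bounded intervals. Apply this function to Eq.~(\ref{eq:variation}) for a backward step $-\epsilon<0$. Using Eq.~(\ref{eq:reverse}),
\begin{align}
&U(y_{-\epsilon},t-\epsilon)-U(y,t)\nonumber\\
&\qquad\leq-2\epsilon f\left[n\cdot v-\int_0^d|H|\,ds\right]+O(\epsilon^{3/2})\nonumber\\
&\qquad\leq-\epsilon\,g(v,v)+O(\epsilon^{3/2}).
\label{eq:step}
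\end{align}
The segment $t'\mapsto y_{t'-t}$, for $t-\epsilon\leq t'\leq t$, costs $\epsilon g(v,v)+O(\epsilon^2)$. Its cost is thus at most the decrease in $U$, up to $O(\epsilon^{3/2})$.

Fix a small $t_0>0$ before the first jump. Divide $[t_0,\tau]$ into steps of length at most $\epsilon$, with the jump times among the division points. Start from $(\lam_f,\tau)$ and repeat the backward step. At every stage, the current value of $U$ plus the cost of the segments already built is at most $F_\kappa(D)+O(\epsilon^{1/2})$, with a constant that depends on $t_0$. Because $F_\kappa(R)>F_\kappa(D)$, the distance stays below $R$ for small $\epsilon$, and the construction continues down to time $t_0$. Call the point reached $y_0$, and let $d_0=D_{t_0}(y_0)$.

Join $\lam_0$ to $y_0$ during $[0,t_0]$ by a shortest $\gamma_{t_0}$-geodesic at constant speed. On $B$ we have $I(t_0)=t_0m(t)+O(t_0^2)$ for $t\leq t_0$. Hence $g\leq(1+Ct_0)t_0\gamma_{t_0}$, with $C$ independent of $t_0$. This first segment costs at most
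\[
(1+Ct_0)d_0^2\leq(1+Ct_0)U(y_0,t_0).
\]
The whole protocol therefore costs at most $(1+Ct_0)[F_\kappa(D)+O(\epsilon^{1/2})]$. Letting $\epsilon\to0$ and then $t_0\to0$ proves the upper bound in Eq.~(\ref{eq:main}).

\emph{Appendix C: Optimality of the bounds.---}We use the following observation twice. If a $C^1$ function $S(x,t)$ satisfies
\begin{equation}
\partial_tS+\tfrac14m(\partial_xS)^2\leq0,
\label{eq:HJ}
\end{equation}
then completing the square gives $dS/dt\leq\dot x^2/m$ along every path.

For the front~(\ref{eq:front}), take $S=2[-\xi-\ln(1-\xi)]/\kappa^2$ with $\xi=x/(ct)$. It satisfies Eq.~(\ref{eq:HJ}) with equality for $0\leq\xi<1$. Since $m\leq bct$, the Cauchy--Schwarz inequality gives $x(t)^2\leq\tfrac12bct^2\int_0^tP_{\rm ex}\,dt'$. On a path of finite cost, $\xi$ and $S$ therefore tend to zero as $t\to0$. Such a path cannot reach the front, where $S$ diverges. It follows that $\W\geq S(x_f,\tau)$, which is the value in Eq.~(\ref{eq:frontwork}).

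The front has a degenerate mobility, so we next give examples that satisfy all our hypotheses. Fix $\kappa,D>0$. Let $x$ range over the real line, start at $x=0$, and let time run over $[-1,1]$. For $0<\delta<1$, define $\Psi(z)=\delta\ln(1+e^{z/\delta})$ and
\begin{equation}
I(x,t)=
\begin{cases}
(1+t)\,\Psi(\mp\kappa x)^2,&-1\leq t\leq0,\\
\Psi(t\mp\kappa x)^2,&0\leq t\leq1.
\end{cases}
\end{equation}
The mobility $m=\partial_tI$ is positive. The final accumulated metric is complete because $\Psi(z)\leq\max(z,0)+\delta$. In the first stage $\K=0$. In the second stage, put $w=\Psi'\in(0,1)$, so that $\Psi=-\delta\ln(1-w)$ and $\Psi''=w(1-w)/\delta$. Then
\begin{align}
|\K|&=\kappa\left|\Psi'-\Psi\Psi''/\Psi'\right|\nonumber\\
&=\kappa\left[w+(1-w)\ln(1-w)\right]\leq\kappa,
\end{align}
since the bracket increases from $0$ to $1$. Choose the target $x_\delta>0$ at accumulated distance exactly $D$. As $\delta\to0$, $\kappa x_\delta$ tends to $1-e^{-\kappa D}$ for the upper sign and to $e^{\kappa D}-1$ for the lower sign.

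For the upper sign, rest at the origin until $t=0$ and then follow $x=x_\delta t^2$. For small $\delta$, the argument $z=t-\kappa x_\delta t^2$ is at least $te^{-\kappa D}/2$. On this path $m=2\Psi\Psi'\geq z$, and $m\to2z$ as $\delta\to0$. By dominated convergence the cost tends to the integral in Eq.~(\ref{eq:frontwork}). Together with Eq.~(\ref{eq:main}), this gives $\W^{\min}\to F_{-\kappa}(D)$.

For the lower sign, consider any path of cost at most $C=F_\kappa(D)+1$. If $x(0)>0$, the stationary first stage costs at least $\kappa^{-2}\ln^2[1+\kappa x(0)/\delta]$. In all cases, therefore, $\kappa x(0)\leq\delta e^{\kappa\sqrt C}$. In the second stage, $m\leq2(t+\sqrt\delta+\kappa x)$ for $x\geq0$. Direct substitution then shows that
\begin{equation}
S=\frac{2}{\kappa^2}\left[\xi-\ln(1+\xi)\right],\qquad
\xi=\frac{\kappa\max(x,0)}{t+\sqrt\delta},
\end{equation}
satisfies Eq.~(\ref{eq:HJ}) on the whole line. At $t=0$ the path has $\xi=O(\sqrt\delta)$, so $\W\geq S(x_\delta,1)-O(\delta)$. The right-hand side tends to $F_\kappa(D)$. Together with Eq.~(\ref{eq:main}), this gives $\W^{\min}\to F_\kappa(D)$.

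\emph{Appendix D: Criterion for the harmonic-mean law.---}If Eq.~(\ref{eq:killing}) holds, Eq.~(\ref{eq:main}) applies with $\kappa=0$ to all endpoints and final times. To obtain the protocol, let $\phi_t^\sigma$ be the Hamiltonian flow of $I/2$ at fixed $t$, and set $z(t)=\phi_t^1(\lam_0,p_0)$. Let $X$ be the Hamiltonian vector field of $m/2$. Since $\partial_tI=m$, variation of constants gives
\begin{equation}
\dot z=\int_0^1\big[(\phi_t^{1-\sigma})_*X\big](z)\,d\sigma=X(z).
\end{equation}
The last step holds because the flow is symplectic and preserves $m$. Writing $z=(\lam_*,p)$, we obtain $\dot\lam_*=mp$. The power is the value of the function $m$ at $z(t)$, which by the same conservation law equals its value at $(\lam_0,p_0)$. This proves Eq.~(\ref{eq:protocol}). The path ends at $\lam_f$ by the choice of $p_0$, and its cost is $I^{ij}(\lam_0,\tau)p_{0i}p_{0j}=D^2$.

Conversely, suppose that the minimum work equals $D_t^2$ for all endpoints and final times. Fix $\lam_0$ and a time $0<t<\tau$ that is not a jump. Extending a nearly optimal protocol by a short segment gives
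\[
D^2_{t+\epsilon}(y_\epsilon)\leq D_t^2(y)+\epsilon g(v,v)+O(\epsilon^2),\qquad\epsilon>0.
\]
For $y$ near $\lam_0$, the squared distance is smooth in $(y,t)$, so its derivative is the linear term of Eq.~(\ref{eq:variation}). Let $p(\sigma)=\gamma_tc'(\sigma)$, and let $m_\sigma$ be the value of the function $m$ at $(c(\sigma),p(\sigma))$. The inequality becomes
\[
2p(1)\cdot v-\int_0^1m_\sigma\,d\sigma\leq g(v,v).
\]
Choose $v=mp(1)$, integrate by parts, and use $\partial_\sigma m_\sigma=\{m,I\}/2$:
\begin{align}
0&\geq m_1-\int_0^1m_\sigma\,d\sigma=\frac12\int_0^1\sigma\{m,I\}\,d\sigma\nonumber\\
&=\tfrac14\{m,I\}(\lam_0,p(0))+O(|p(0)|^4).
\end{align}
The bracket is a homogeneous cubic in $p(0)$. Rescaling $p(0)$ toward zero shows that it is nonpositive in every direction. Being odd, it vanishes. As $\lam_0$ is arbitrary, Eq.~(\ref{eq:killing}) follows, and it extends to the remaining times by one-sided continuity.

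\emph{Appendix E: Brownian dynamics at finite speed.---}For a smooth potential, the flow of $v$ carries $\rho_0$ to $\rho_f$. Equation~(\ref{eq:EP}) is the average over streamlines of the action~(\ref{eq:action}) with $g=\mu^{-1}$. Applying Eq.~(\ref{eq:main}) to each streamline gives $T_b\Sigma\geq\mathcal T_{-\kappa}$.

For the upper bound we use a theorem of Bernard and Buffoni (Ref.~\cite{BB}, Sec.~2.1). Consider a $C^2$ time-dependent Lagrangian on a compact connected manifold without boundary. Assume that it is superlinear with positive-definite Hessian in the velocity, and that its Euler--Lagrange flow is complete. Then any two probability measures are joined by a weak solution $(\rho,v)$ of the continuity equation, with $v$ bounded, whose action equals $\min_\pi\int\W^{\min}(q,q')\,d\pi$. Here $\W^{\min}(q,q')$ is the least action between two points.

The Lagrangian $\mathcal L=v\cdot\mu^{-1}v$ meets these conditions. In particular its flow is complete, because $|d\mathcal L/dt|=|\partial_t\mathcal L|\leq C\mathcal L$ along extremals. By Eq.~(\ref{eq:main}), the resulting solution has action at most $\mathcal T_\kappa$.

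It remains to approximate this solution using smooth potentials. First, compress it into $[t_0,\tau-t_0]$ and keep the density at rest outside this interval. The action changes by a factor $1+O(t_0)$. Second, convolve $\rho$ and $j=\rho v$ with a spatial heat kernel of width $\epsilon$ and a temporal mollifier supported in $[-\epsilon,\epsilon]$, where $\epsilon<t_0/2$. The result is a smooth solution with positive density. The integrand $j\cdot\mu^{-1}j/\rho$ is jointly convex in $(\rho,j)$ and $\mu^{-1}$ is uniformly continuous, so Jensen's inequality shows that the action rises by at most $o(1)$ as $\epsilon\to0$.

Third, during $[0,t_0/2]$, interpolate smoothly between $\rho_0$ and its mollified version, using a gradient current obtained from the Poisson equation. Do the same at the final end. Since $\rho_0$ and $\rho_f$ are smooth and positive, the added cost vanishes as $\epsilon\to0$ at fixed $t_0$. Finally, solve $\nabla\cdot(\rho\mu\nabla\psi)=\nabla\cdot j$ at each time. Replacing $v$ by $\mu\nabla\psi$ preserves the density. It is an orthogonal projection in the norm of Eq.~(\ref{eq:EP}), so it cannot raise the action. The smooth potential $V=-\psi-\kb T_b\ln\rho$ generates this evolution. Letting $\epsilon\to0$ and then $t_0\to0$ completes the proof of Eq.~(\ref{eq:fast}).

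\end{document}
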